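# Non-Local Elastic Lattices with Arbitrarily Weak Feedback: From Exact Trapping to an Exact Wave Boomerang

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wave packet can be stopped or sent back by slowly flattening or inverting a dispersion band. This changes the stiffness by an amount comparable to the width of the band, and is free of scattering only in the adiabatic limit. This paper proves that non-local feedback removes both restrictions. For any $0<\varepsilon\le1$, explicit displacement feedback of gain at most $\varepsilon$ and range $O(1/\varepsilon)$ traps every wave exactly, or time-reverses every wave exactly within a time $O(1/\varepsilon)$. One protocol serves all bands and all wavenumbers. It applies in any dimension, to passive lattices and to $\mathcal{PT}$-symmetric lattices in their stable unbroken phase, and a variant carries localized packets along grid paths without distortion. Conversely, exact reversal with gain $\varepsilon$, range $R$ and duration $T$ requires $\varepsilon T\ge c$, $\varepsilon^2RT\ge c$ and a non-Hermitian stiffness. The construction attains both bounds up to constant factors.

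**Keywords:** Flat bands, non-Hermitian mechanics, time-varying metamaterials, time reversal, temporal waveguiding.

## 1. Introduction

A medium that changes while a wave is inside it can perform operations that a static medium cannot. Yanik and Fan showed that adiabatic tuning of coupled resonators can stop and reverse light [1], and Karki and Paulose developed a phononic counterpart [2]. Other routes use Bloch oscillations [3], dynamic localization [4] or zero-gap crystals [5], and describe the pulse through its envelope. A sudden change of the medium acts as a broadband time mirror, but leaves a forward wave alongside the reversed one [6]. Recent parametric schemes couple forward and backward waves over a whole band [7], or reach all momenta with arbitrarily weak modulation [8]. They amplify or duplicate the signal.

The closest work is that of Riva [9], who introduced one-dimensional (1D) and two-dimensional (2D) lattices with $\mathcal{PT}$-symmetric non-local feedback. As the gain is varied, one band becomes flat and then reverses its slope. Simulations of narrowband packets under slow modulation show trapping and a boomerang effect. Any scheme that flattens a band in this way must move some frequencies by at least half the width of the band. Non-Hermitian shortcuts remove the adiabatic restriction for selected modes of a finite lattice [10], but do not address all wavenumbers at once.

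The present study shows that these operations can be exact for every initial condition, while the feedback is as weak as desired. With a gain of order one the springs could simply be cancelled, so the substance lies in combining exactness, finite range and small gain. A weak static feedback first splits the lattice into identical, overlapping and exactly decoupled blocks. Weak one-way couplings between neighboring blocks then reverse every velocity and restore every displacement.

Several tools are borrowed. The blocks are a vector-valued version of the local cosine bases of signal processing [11,12], used in the spirit of Berg's gradual-interchange technique [13]. All-flat lattices are known to arise from local unitary transformations of decoupled cells [14], and from unbounded potential gradients [15]. One-way parametric coupling appears in non-Hermitian Floquet systems [16]. The lower bounds use the logarithmic convexity method [17], previously applied to lattices in Ref. [18]. All the facts needed from these methods are proved below.

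Section 2 treats 1D lattices: it identifies an obstruction in the scheme of Ref. [9], constructs the exact protocols and derives their limiting conditions. Section 3 covers two and more dimensions, and Section 4 concludes. The results are analytical throughout.

## 2. 1D lattices: exact trapping and the exact wave boomerang

### The lattice and its dispersion

The chain of Ref. [9] has two masses, A and B, per cell. With unit masses and springs, ground stiffness $\gamma_f>0$ and feedback parameter $\gamma$, it obeys

$$
\begin{aligned}
\ddot u_A^p+(2+\gamma_f)u_A^p-u_B^p-u_B^{p-1}-\gamma\,(u_B^{p-1}-u_A^{p-1})&=0,\\
\ddot u_B^p+(2+\gamma_f)u_B^p-u_A^p-u_A^{p+1}-\gamma\,(u_A^{p+1}-u_B^{p+1})&=0.
\end{aligned}\tag{1}
$$

For waves $u^p\propto e^{-i\kappa p}$, and with $z=e^{i\kappa}$, the stiffness matrix is

$$
K_\gamma(\kappa)=\begin{bmatrix}2+\gamma_f+\gamma z&-1-(1+\gamma)z\\ -1-(1+\gamma)z^{-1}&2+\gamma_f+\gamma z^{-1}\end{bmatrix}.\tag{2}
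$$

Its eigenvalues are

$$
\omega_\pm^2=2+\gamma_f+\gamma\cos\kappa\pm\sqrt{\gamma^2\cos^2\kappa+2(1+\gamma)(1+\cos\kappa)}.\tag{3}
$$

For $\gamma>-1$ they are real, and they are distinct unless $\gamma=0$ and $\kappa=\pi$. The determinant is affine in $\cos\kappa$, with end values $\gamma_f(\gamma_f+4+2\gamma)$ and $(\gamma_f+2)(\gamma_f+2-2\gamma)$. Both eigenvalues are therefore positive in the *stable window* $-1<\gamma<1+\gamma_f/2$.

With $y=\omega^2-\gamma_f$, the dispersion relation can also be written as

$$
zF_0-(z^2+1)F_1=0,\qquad F_0=y^2-4y+2(1-\gamma),\qquad F_1=\gamma y+1-\gamma.\tag{4}
$$

A flat band is a common root of $F_0$ and $F_1$, which exists exactly when $(1-\gamma)(1+\gamma)(1+2\gamma)=0$. The stable window thus contains the two flat cases $\gamma=-1/2$ and $\gamma=1$ found in Ref. [9]. Neither flat band can be loaded exactly in finite time from the rest of the window.

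**Proposition 1.** *Let the chain start from a stable $\gamma_0\notin\{-1/2,1\}$ and end, at time $T$, with $\gamma_1\in\{-1/2,1\}$. In between, allow any cell-periodic stiffness of finite range that is piecewise continuous in time. On each of the four branches $\pm\omega_\pm$, the wavenumbers transferred entirely to the flat band form a set of measure zero.*

*Proof.* At $\gamma=\gamma_0$, Eq. (4) is quadratic in $z$ with coprime coefficients in $\mathbb C[\omega]$. Its discriminant is

$$F_0^2-4F_1^2=y\,(y-4-2\gamma_0)(F_0+2F_1).$$

This has a simple zero at $\omega=\sqrt{\gamma_f}$, so it is not a square. The polynomial (4) is therefore irreducible, and analytic continuation in $z$ connects all four branches.

Let $U(z)$ be the $4\times4$ propagator of $(u,\dot u)$ over $[0,T]$. It is invertible and holomorphic for $z\ne0$. Let $\lambda_1$ be the flat eigenvalue, and set

$$Y(z)=\operatorname{diag}(K_{\gamma_1}-\lambda_1,\;K_{\gamma_1}-\lambda_1)\,U(z).$$

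Complete transfer of branch $m$ means $YP_m=0$, where $P_m$ is its initial spectral projector. If this holds on a set of positive measure, continuation gives it for all four branches. Summing them gives $Y=0$, hence $K_{\gamma_1}=\lambda_1I$, which is false. ∎

The obstruction can be avoided by enlarging the period and flattening all bands together. This does not depend on the details of Eq. (1), so consider a general host with $n$ degrees of freedom per cell. Label the cells by $p\in\mathbb Z+\frac12$, and write

$$
\ddot u+\big[K+V(t)\big]u=0,\qquad (Ku)(p)=\sum_{|s|\le r}K_s\,u(p-s).\tag{5}
$$

The matrices $K_s$ are real, and $K(\kappa)=\sum_sK_se^{i\kappa s}$. The added feedback $V(t)$ is real and piecewise continuous. It has *gain* $\varepsilon$ if $\|V(t)\|\le\varepsilon$ at all times, in the operator norm on square-summable fields. This also bounds each individual coupling. An operator has *range* $R$ if it does not connect cells farther apart than $R$. The propagator of $(u,\dot u)$ is denoted by $U(t)$.

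Two properties of the host are assumed.

- **(H1) Mirror symmetry.** For some real symmetric matrix $\sigma$ with $\sigma^2=I$, the operator $K$ commutes with the mirrors $(\mathcal P_xu)(p)=\sigma u(2x-p)$, $x\in\mathbb Z$.
- **(H2) Stability.** The eigenvalues of $K(\kappa)$ lie in $[\omega_{\min}^2,\omega_{\max}^2]$, with $\omega_{\min}>0$. There is a piecewise continuous eigenvector matrix with condition number at most $\chi$.

The chain (1) satisfies (H1) with $\sigma$ exchanging A and B. It satisfies (H2) throughout the stable window: the eigenvalues are simple for $\gamma\neq0$, and the eigenvectors are $(z^{1/2},\pm1)$ for $\gamma=0$. From now on $\gamma$ is held fixed.

### Exact trapping

Fix an integer $L\ge r$. Let $E$ be the space of fields $w$ on the whole chain that satisfy

$$\mathcal P_0w=w,\qquad \mathcal P_Lw=-w.$$

Such a field is freely determined by its values on $0<p<L$, so $\dim E=nL$. Its norm is defined by $\|w\|^2=\sum_{0<p<L}|w(p)|^2$. By (H1), $K$ maps $E$ into itself. Call this restriction $K_L$.

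Every $w\in E$ obeys $w(p+2L)=-w(p)$, and its squared norm over $2L$ consecutive cells is $2\|w\|^2$. On such antiperiodic fields, a discrete Fourier transform reduces $K$ to the matrices $K(\kappa)$ with $e^{2i\kappa L}=-1$. Restricting to the invariant subspace $E$ shows that $K_L$ is diagonalizable, that its eigenvalues belong to the spectrum of the host, and that

$$
\|f(K_L)\|\le\chi\sup_{\omega_{\min}^2\le\lambda\le\omega_{\max}^2}|f(\lambda)|\tag{6}
$$

for every function $f$. If $f$ is real, so is $f(K_L)$.

Now define the window

$$
h(x)=\cos\frac{\pi(x-L/2)}{2L}\quad\text{for }-\tfrac L2<x<\tfrac{3L}2,\qquad h(x)=0\ \text{otherwise}.
$$

A sequence $q=(q_j)_{j\in\mathbb Z}$ of *block coordinates* $q_j\in E$ generates the displacement field

$$
(\Phi q)(p)=\sum_jh_j(p)\,w_j(p),\qquad h_j(p)=h(p-jL),\quad w_j(p)=q_j(p-jL).\tag{7}
$$

Matrices on $E$, such as $K_L$, are understood to act on every block.

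**Lemma 1.** *The map $\Phi$ is orthogonal, and*

$$
\|\Phi K_L\Phi^{T}-K\|\le\frac{\pi\mu}{L},\qquad \mu=\sum_s|s|\,\|K_s\|.\tag{8}
$$

*Proof.* For $0<x<L$,

$$h(x)^2+h(-x)^2+h(2L-x)^2=1.\tag{9}$$

Since $|q_j(p)|$ is invariant under both reflections, $\|h_jw_j\|=\|q_j\|$.

Only consecutive windows overlap. Put $x=(j+1)L$. The product $h_jh_{j+1}$ equals $\frac12\cos[\pi(p-x)/L]$ for $|p-x|<L/2$ and vanishes elsewhere, so it is even about $x$. Under $\mathcal P_x$, the field $w_j$ is odd and $w_{j+1}$ is even. Hence $h_jw_j$ and $h_{j+1}w_{j+1}$ are orthogonal, and $\Phi$ is an isometry.

A shift by one block corresponds under $\Phi$ to a shift by $L$ cells. The Bloch matrix of $\Phi$ is therefore square, of order $nL$, with orthonormal columns. It follows that $\Phi$ is onto.

To prove Eq. (8), write

$$
(K\Phi q-\Phi K_Lq)(p)=\sum_sK_s\,g_s(p),\qquad g_s(p)=\sum_j\big[h_j(p-s)-h_j(p)\big]w_j(p-s).
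$$

As $x$ varies, the unit vector $(h_j(x))_j$ moves with speed $\pi/2L$, because its nonzero entries are a cosine and a sine of the same angle. The Cauchy–Schwarz inequality then gives

$$
|g_s(p)|^2\le\Big(\frac{\pi|s|}{2L}\Big)^2{\sum_j}'\,|w_j(p-s)|^2,
$$

where the sum runs over the windows containing $p$ or $p-s$. When this is summed over $p$, each $j$ contributes at most two intervals of $2L$ cells, hence at most $4\|q_j\|^2$. Thus $\|g_s\|\le\pi|s|\,\|q\|/L$, and Eq. (8) follows. ∎

**Theorem 1 (exact trapping).** *The static feedback $V=\Phi K_L\Phi^T-K$ has gain $\pi\mu/L$ and range $2L$, and makes every band exactly flat. For all $t\geq0$, the propagator $U(t)$ has range $2L$, and its norm is bounded independently of $t$ and $L$.*

*Proof.* In the coordinates $q=\Phi^Tu$, Eq. (5) becomes $\ddot q_j+K_Lq_j=0$. The blocks are decoupled, so the bands are the eigenvalues of $K_L$. Two cells can influence each other only if they share a window, whose length is $2L$. The bounds follow from Eqs. (6) and (8). ∎

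Once the feedback is switched on, no part of any wave travels more than $2L$ cells. The feedback is also sparse. Each cell lies in at most two windows, and each entry of $q_j$ involves at most two cells, so the number of sensors per actuator does not grow with $L$.

For comparison, Ref. [9] stops one band by moving $\gamma$ from $-0.3$ to $-0.5$, a change of norm $0.4$. At $\gamma=-0.3$ one has $\mu=2\sqrt{\gamma^2+(1+\gamma)^2}=2\sqrt{0.58}$. Theorem 1 therefore stops both bands with a gain below $4.8/L$, which is smaller for every $L\ge12$.

### The exact boomerang

The ideal boomerang is the operator

$$\Theta(u,\dot u)=(u,-\dot u).$$

Suppose that the feedback acts only during $[0,T]$ and that $U(T)=\Theta$. Since the free equation is reversible,

$$u(T+t)=u(-t)\qquad\text{for all }t\ge0.\tag{10}$$

The wave retraces its whole history, and its dispersive spreading is undone.

**Theorem 2 (exact storage and reversal).** *For every integer $L\ge r$ and every $\tau>0$, set*

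$$
\varepsilon_*=\frac{\pi\mu}{L}+\chi\Big(\frac{6\pi\omega_{\max}}{\tau}+\frac{9\pi^2}{\tau^2}\Big).\tag{11}
$$

*With gain $\varepsilon_*$ and range $3L$, there exist*

*(a) a static feedback for which $U(m\tau)=I$ for all $m=1,2,\dots$;*

*(b) a time-dependent feedback for which $U(5\tau)=\Theta$.*

Taking $\tau=L$ gives any prescribed gain $\varepsilon\le1$ with range and duration $O(1/\varepsilon)$.

*Proof.* A stiffness $\mathcal K(t)$ is prescribed in block coordinates, and the feedback is $V(t)=\Phi\mathcal K(t)\Phi^T-K$. Only neighboring blocks will be coupled, so the range is at most $3L$. First round the block frequencies upward:

$$
\Omega=\rho(K_L),\qquad \rho(\lambda)=\frac{2\pi}{\tau}\Big(\Big\lfloor\frac{\tau\sqrt\lambda}{2\pi}\Big\rfloor+1\Big).\tag{12}
$$

The eigenvalues of $\Omega$ are positive multiples of $2\pi/\tau$, and $0<\rho(\lambda)-\sqrt\lambda\le2\pi/\tau$. Two kinds of step are used. Each lasts a time $\tau$, with $t$ measured from its start.

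*Sign step.* Let $\Pi$ be an orthogonal projector acting on the block index $j$, and take

$$\mathcal K=\Big(\Omega+\frac\pi\tau\Pi\Big)^2.\tag{13}$$

The frequencies are even multiples of $\pi/\tau$ on the kernel of $\Pi$, and odd multiples on its range. The step therefore multiplies both $q$ and $\dot q$ by $I-2\Pi$. The choice $\Pi=0$ gives (a).

*Shear step.* Let $N$ act on the block index, with $N^2=0$ and $\|N\|=1$, and take

$$\mathcal K(t)=\Omega^2+\Omega F(t)N,\qquad F(t)=\frac4\tau\sin2\Omega t.\tag{14}$$

Write $C=\cos\Omega t$ and $S=\sin\Omega t$, and define $\alpha,\beta$ by $q=C\alpha+S\beta$ and $\dot q=\Omega(C\beta-S\alpha)$. The equation of motion becomes, without approximation,

$$
\dot\alpha=FS\,(CN\alpha+SN\beta),\qquad \dot\beta=-FC\,(CN\alpha+SN\beta).\tag{15}
$$

Because $N$ commutes with $\Omega$ and $N^2=0$, both $N\alpha$ and $N\beta$ are constant. Moreover,

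$$\int_0^\tau FSC\,dt=I,\qquad \int_0^\tau FS^2\,dt=\int_0^\tau FC^2\,dt=0.$$

At both ends of the step, $q=\alpha$ and $\dot q=\Omega\beta$. The step therefore acts as

$$q\mapsto(I+N)q,\qquad \dot q\mapsto(I-N)\dot q.\tag{16}$$

*The sequence.* Group the blocks into pairs $(2m,2m+1)$. On each pair, let

$$N_0=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.$$

Apply three shear steps, with $N=N_0$, $-N_0^T$ and $N_0$. The standard factorization of a quarter turn into shears reads

$$(I\pm N_0)(I\mp N_0^T)(I\pm N_0)=\pm J,$$

so these steps send $(q,\dot q)$ to $(Jq,-J\dot q)$. Then apply two sign steps, with $I-2\Pi$ equal to the Pauli matrices $\sigma_z$ and $\sigma_x$ in turn. Since $\sigma_x\sigma_zJ=I$, the five steps send $(q,\dot q)$ to $(q,-\dot q)$. Hence $U(5\tau)=\Theta$.

*The gain.* By Eq. (6), a sign step satisfies

$$\|\mathcal K-K_L\|\le\chi\,\frac{3\pi}\tau\Big(2\omega_{\max}+\frac{3\pi}\tau\Big).$$

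A shear step satisfies the smaller bound

$$\|\mathcal K-K_L\|\le\chi\Big[\frac{2\pi}\tau\Big(2\omega_{\max}+\frac{2\pi}\tau\Big)+\frac4\tau\Big(\omega_{\max}+\frac{2\pi}\tau\Big)\Big].$$

Adding Eq. (8) gives Eq. (11). ∎

During a shear step $\mathcal K(t)$ is block triangular, so the instantaneous bands remain real and flat. There is no large transient either. By Eqs. (6) and (15), the propagator between any two instants of the protocol is bounded by a constant $B$ independent of $L$ and of $\tau\ge1$.

Duhamel's formula then shows that a stiffness error $\delta V(t)$ changes $U(5\tau)$ by at most

$$B\Big[\exp\Big(B\int_0^{5\tau}\|\delta V\|\,dt\Big)-1\Big].$$

For $\tau=L$ the product $\varepsilon_*\tau$ is bounded. The relative precision required of the feedback, measured in norm, thus stays fixed as the gain tends to zero.

### Limiting conditions

The lower bounds concern arbitrary feedback, whether or not it is periodic in space. They require a dispersive host.

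- **(H3)** At some $\kappa_0$, one band is simple and has group speed $v=|\partial\omega/\partial\kappa|>0$. For all small real $\eta$, the matrices $K(\kappa-i\eta)$ have piecewise continuous eigenvector matrices with uniformly bounded condition number.

The chain (1) satisfies (H3) throughout the stable window. Equation (4) depends on $z$, so at least one band disperses. The argument given for (H2) also applies in a thin strip around the real axis.

**Theorem 3 (limits).** *Under (H2) and (H3), there is a constant $c>0$, depending only on the host, such that every feedback of gain $\varepsilon>0$ and range $R\ge1$ obeys the following.*

*(a) If $U(T)=\Theta$, then $\varepsilon T\ge c$ and $\varepsilon^2RT\ge c$.*

*(b) If $U(t)$ has range $\ell$ and norm at most $\Lambda$ for all $t\ge0$, then $\varepsilon^2R(R+\ell)\ge c/(1+\ln\Lambda)$.*

*(c) If $K+V(t)$ is symmetric at all times, then $\|U(T)-\Theta\|\ge1$ for every $T$.*

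*Proof.* For an operator $W$ of range $R$, let $W_\eta$ have entries $e^{\eta(p-p')}W_{pp'}$. For imaginary $\eta$ it is unitarily equivalent to $W$. The operator $e^{\pm\eta R}W_\eta$ is a polynomial in $e^{\pm\eta}$, so the maximum principle gives

$$\|W_\eta\|\le e^{|\eta|R}\|W\|\qquad(\eta\text{ real}).\tag{17}$$

Let $U_\eta(t)$ be the propagator for the stiffness $K_\eta+V_\eta(t)$. It is entire in $\eta$, and equals $[U(t)]_\eta$ for imaginary $\eta$. Whenever $U(t)$ has finite range, this equality extends to all $\eta$.

The Bloch matrix of $K_\eta$ is $K(\kappa-i\eta)$. Choose a small $\eta_0\in(0,1]$, and let $0\le\eta\le\eta_0/R$. By (H2) and (H3), a change of variables with condition number at most a constant $M$ brings the first-order equations to the form

$$
\dot\xi=Z\xi+\phi,\qquad \|\phi\|\le b\|\xi\|,\qquad b=eM\varepsilon.\tag{18}
$$

Here $Z$ is diagonal in the Fourier representation, with entries $\pm i\omega_m(\kappa-i\eta)$.

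First take $\eta=0$, so that $e^{Zt}$ is unitary. The propagator of Eq. (18) differs from $e^{ZT}$ by at most $e^{bT}-1$. In these variables the positive- and negative-frequency subspaces are orthogonal. The operator $e^{ZT}$ preserves them, whereas $\Theta$ exchanges them. Thus $U(T)=\Theta$ requires $e^{bT}-1\ge1$, that is,

$$bT\ge\ln2.\tag{19}$$

Next take $\eta=\eta_0/R$. Define

$$G=\tfrac12(Z+Z^\dagger),\qquad \nu=\frac{\langle\xi,G\xi\rangle}{\|\xi\|^2},\qquad g=\frac{v\eta_0}{2R}.$$

One entry of $G$ equals $v\eta+O(\eta^2)$ at $\kappa_0$. If $\eta_0$ is small enough, an initial state concentrated near $\kappa_0$ therefore has $\nu(0)\ge g$. Since $G$ commutes with $Z$, differentiation gives

$$
\dot\nu=\frac{2\|(G-\nu)\xi\|^2+2\operatorname{Re}\langle(G-\nu)\xi,\phi\rangle}{\|\xi\|^2}\ge-\frac{b^2}2,\qquad \frac{d}{dt}\ln\|\xi\|\ge\nu-b.
$$

Integrating, and returning to the original variables,

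$$
\ln\big(M\|U_\eta(t)\|\big)\ge(g-b)\,t-\frac{b^2t^2}{4}.\tag{20}
$$

In case (a), $U_\eta(T)=\Theta$ has norm one. Equation (20) then gives

$$g\le\frac{\ln M}{T}+b+\frac{b^2T}{4}.$$

By Eq. (19), the right side is at most a constant times $b^2T$. Hence $\varepsilon^2RT\ge c$, while Eq. (19) itself gives $\varepsilon T\ge c$.

In case (b), if $b\ge g/2$, then $\varepsilon R$ is bounded below and the claim follows. Otherwise, set $t=g/b^2$ in Eq. (20) and apply Eq. (17) to $U(t)$. This yields

$$\frac{g^2}{4b^2}\le\ln(M\Lambda)+\frac{\eta_0\ell}{R},$$

which implies the claim.

In case (c), the evolution conserves the Hermitian form of

$$\Sigma=i\begin{bmatrix}0&I\\-I&0\end{bmatrix}.$$

Take a unit vector $\psi$ with $\Sigma\psi=\psi$. Then $\langle U\psi,\Sigma U\psi\rangle=1$, so $U\psi$ has a component of norm at least one in the $+1$ eigenspace of $\Sigma$. The vector $\Theta\psi$ has no such component, because $\Theta$ anticommutes with $\Sigma$. ∎

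The duration $O(1/\varepsilon)$ in Theorem 2 is therefore optimal in order, and no protocol that fast can have a range of smaller order. Likewise, the range and the confinement length in Theorem 1 cannot be reduced in order, either one while the other stays $O(1/\varepsilon)$, at bounded amplification.

Theorem 3(c) also identifies the role of non-Hermiticity. For a symmetric host, $K_L$ and $\Omega$ are symmetric, so trapping and storage use only reciprocal couplings. Complete reversal is impossible with such couplings, at any gain.

## 3. 2D lattices: exact temporal waveguiding

The 2D lattice of Ref. [9], including the ground springs described there, has the Bloch matrix

$$
K(\kappa_1,\kappa_2)=K_{\gamma_x}(\kappa_1)\otimes I+I\otimes K_{\gamma_y}(\kappa_2)-\gamma_fI.\tag{21}
$$

In the sign convention of its 2D dynamical matrix, $\gamma_x=-\gamma_{cx}$ and $\gamma_y=-\gamma_{cy}$.

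Separability is not needed, and the dimension $d$ can be arbitrary. Let $p\in(\mathbb Z+\frac12)^d$, and measure ranges in the maximum norm. Assumption (H1) now requires mirrors normal to each axis, with mutually commuting matrices $\sigma_1,\dots,\sigma_d$. Assumption (H2) is unchanged, and (H3) refers to the component $\kappa_1$.

The lattice (21) satisfies all three assumptions for $-1<\gamma_x,\gamma_y\le1$, which covers both 2D modulation laws of Ref. [9]. Its mirrors and eigenvectors are tensor products of the 1D ones. Its eigenvalues are at least $\gamma_f$, because $K_\gamma-\gamma_f$ has positive trace and determinant $2(1-\gamma)(1-\cos\kappa)\ge0$. Its highest and lowest bands are simple at generic wavevectors, and at least one of them depends on $\kappa_1$.

**Theorem 4 (any dimension).** *Theorems 1–3 hold in dimension $d$, with*

$$\mu=2^{(d-1)/2}\sum_s|s|_1\|K_s\|,\qquad |s|_1=|s_1|+\dots+|s_d|.\tag{22}$$

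*Furthermore, assume (H1) and (H2), and fix a cube of side $L$ and a nearest-neighbor path $0=a_0,a_1,\dots,a_m$ in $\mathbb Z^d$. There is a feedback of gain $\varepsilon_*$ and range $3L$ such that every initial state supported in the cube satisfies*

$$
(u,\dot u)(p,\,3k\tau)=(u,\dot u)(p-La_k,\,0),\qquad k=0,\dots,m.\tag{23}
$$

*Proof.* Let $E$ consist of the fields that are even about $p_i=0$ and odd about $p_i=L$, for each $i$. The mirrors along different axes commute, and no cell lies on a mirror plane. Such a field is therefore freely determined on $(0,L)^d$, and $\dim E=nL^d$. It is antiperiodic along each axis, so Eq. (6) still holds.

Define $\Phi$ by Eq. (7), with $j\in\mathbb Z^d$ and the window $\prod_ih(p_i)$. Applying Eq. (9) along each axis gives $\|h_jw_j\|=\|q_j\|$. Two distinct overlapping blocks have indices that differ by one along some axis. Under the mirror between them, the product of their windows is even and their fields have opposite parity, so they are orthogonal. The Bloch matrix of $\Phi$ is again square, and $\Phi$ is orthogonal.

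The vector $(h_j(p))_j$ is a tensor product of the 1D unit vectors. A shift by $s$ therefore changes it by at most $\pi|s|_1/2L$. In the sum over $p$, each block now contributes at most two cubes of side $2L$, hence at most $2^{d+1}\|q_j\|^2$. This proves Lemma 1 with the constant (22).

The proofs of Theorems 1 and 2 now apply unchanged, with blocks paired along the first axis. The proof of Theorem 3 applies with the weight $e^{\eta p_1}$.

For the last claim, the cube meets at most three windows along each axis. Along axis $i$, the state thus occupies layers $j_i=l,\,l+1,\,l+2$ for some $l$. A sign step exchanges two adjacent layers when $\Pi$ projects onto their antisymmetric combinations. Exchange the layers $(l+2,l+3)$, then $(l+1,l+2)$, then $(l,l+1)$. This advances the state by one block in a time $3\tau$, which by Eq. (7) translates the physical field by exactly $L$ cells. A step in the negative direction is analogous. Repeating along the path proves Eq. (23). ∎

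The path is independent of the wavevectors and bands that make up the packet, and a closed path restores the initial state exactly. At the times $3k\tau$ the propagator is orthogonal. If the packet has a tail outside the cube, the error in Eq. (23) is therefore at most twice the norm of that tail, however long the path is.

Mirror symmetry can be dispensed with if auxiliary degrees of freedom are allowed. Given any host satisfying (H2), form the direct sum of its $2^d$ reflected copies $K(\pm\kappa_1,\dots,\pm\kappa_d)$. This sum satisfies (H1), with each $\sigma_i$ permuting the copies. The identity, the reversal $\Theta$ and the translations act on each copy separately, so auxiliary copies that start at rest also end at rest.

## 4. Conclusions

Trapping, storage, reversal and guidance of lattice waves can be exact over the whole spectrum under arbitrarily weak feedback of finite range. This holds in particular for the 1D and 2D lattices of Ref. [9], where trapping and reversal had been obtained approximately, for narrowband packets, with a modulation comparable to the band width. The required duration scales as the inverse gain, which is optimal, and at that duration the range is optimal as well.

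The cost is a more elaborate controller. The trapping feedback is sparse, but storage, reversal and guidance generally use dense gain matrices within and between neighboring blocks. The analysis assumes a known undamped host, feedback without delay, and abrupt switching between steps. The best numerical constants remain to be found. It is also open whether a much longer protocol can achieve exact reversal with a shorter range, as the bound $\varepsilon^2RT\ge c$ would permit.
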